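# Finite-time work from atom-atom correlations in an interaction-driven quantum Otto engine

Claude

*Autonomous unpublished manuscript*

*When the work strokes of an interaction-driven Otto cycle are instantaneous, the net work is fixed by the equilibrium local pair correlation of the working fluid. Here we show, for the uniform one-dimensional Bose gas, that the same correlation also fixes the work of fast strokes of finite duration $t_{\rm w}$. For any repulsive coupling, nonzero temperature and quench amplitude, the first correction to the sudden-quench result is proportional to $\sqrt{t_{\rm w}}$, and we bound the remainder uniformly in the atom number. We find the optimal ramp in closed form, and show that a short ramp outperforms the sudden-quench engine in work, efficiency and power at once. For strong interactions and fixed atom number, we obtain the whole crossover from sudden to quasistatic work, which is completed within a vanishing fraction of the Fermi time. The cycle can then run as an engine even when the hot state is less correlated than the cold one.*

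## 1. Introduction

Control over interatomic interactions offers a way of driving a heat engine that has no single-particle counterpart. For the Lieb-Liniger gas [1], the quasistatic Otto cycle of this type was analysed by Chen *et al.* [2]. The opposite limit was treated in Watson's thesis [3] and in Ref. [4]. There, the net work of the sudden-quench cycle was shown to be proportional to the difference between Glauber's local correlations $g^{(2)}$ in the hot and cold states. That result has since been extended to general Hamiltonians and several control parameters [5], and the choice of small multiparameter quenches has been optimised [6]. These extensions all keep the state frozen during the stroke. Finite strokes have been studied numerically, using classical fields or generalized hydrodynamics [3,7].

Two other lines of work bear on this problem. First, two-body models have been used for the early dynamics of the contact after a sudden quench in one dimension (1D) [8]. In three dimensions, Qi, Shi and Zhai [9] and Sharell and Enss [10] obtained an integral equation for the pair amplitude under a general drive. Equation (4) below is its 1D counterpart, and the idea that pairs govern short times comes from these works. Their passage from two atoms to many rests on a separation of scales, without an error bound. Second, in linear response the excess work is a quadratic functional of the ramp [11,12], and the high-frequency response of the 1D gas is known [13]. This approach requires a weak drive.

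In this paper, we derive the finite-time work from the full many-body dynamics, with controlled errors and no restriction to small quenches. Sections 2 and 3 define the cycle and state the result. Sections 4 and 5 derive it. Section 6 optimises the ramp and evaluates the engine.

## 2. Finite-time interaction-driven Otto cycle

Consider $N\ge2$ bosons on a ring of length $L$. We set $\hbar=2m=k_B=1$ and take the density as unity, so that $L=N$. Energies and times are then measured in units of $\hbar^2\rho^2/2m$ and $2m/\hbar\rho^2$. The Hamiltonian is

$$
\hat H=\hat K+\gamma\hat G,\qquad \hat K=-\sum_a\partial_a^2,\qquad \hat G=2\sum_{a<b}\delta(x_a-x_b), \tag{1}
$$

where $\gamma>0$ is the Lieb-Liniger parameter. The local pair correlation is $g^{(2)}=\langle\hat G\rangle/N$, and the dimensionless temperature is $\tau=1/\beta$.

The gas is alternately brought to canonical equilibrium at $(\gamma_h,\tau_h)$ and at $(\gamma_c,\tau_c)$, with $\Delta\gamma=\gamma_h-\gamma_c>0$. Each thermalization takes a fixed time $t_{\rm th}>0$. Between them, the isolated gas is ramped from one coupling to the other in a time $t_{\rm w}$.

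We denote the net work done on the gas by $W$, and the heat taken from the hot reservoir by $Q_1$. An engine has $W<0$, efficiency $\eta=-W/Q_1$ and power $P=-W/[2(t_{\rm w}+t_{\rm th})]$. The sudden-quench (S) result of Refs. [3,4] is

$$
-W^{\rm S}/N=\Delta\gamma\,\big(g^{(2)}_h-g^{(2)}_c\big). \tag{2}
$$

We allow any smooth, positive ramp $\gamma(t)$ from an initial value $\gamma_i$ to a final value $\gamma_f$. The evolution is then unitary and preserves finite kinetic energy [14]. The work of one stroke is

$$
W_{i\to f}=N\int_0^{t_{\rm w}}\dot\gamma(t)\,g^{(2)}(t)\,dt, \tag{3}
$$

where $g^{(2)}(t)$ is the correlation in the evolving, nonequilibrium state.

## 3. Finite-time work from second-order Glauber correlations

Define a pair amplitude $\phi(t)$, which depends only on the ramp, by the Volterra equation

$$
\phi=1-\mathcal A[\gamma\phi-\gamma_i],\qquad \mathcal A[f](t)=\frac{e^{i\pi/4}}{\sqrt{2\pi}}\int_0^t\frac{f(t')}{\sqrt{t-t'}}\,dt'. \tag{4}
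$$

Our main result is that, as $t_{\rm w}\to0$,

$$
\boxed{\ \frac{W_{i\to f}}{N}=g^{(2)}_i\int_0^{t_{\rm w}}\dot\gamma(t)\,|\phi(t)|^2\,dt+o\big(\sqrt{t_{\rm w}}\big),\ } \tag{5}
$$

where $g^{(2)}_i$ is the *equilibrium* correlation at the start of the stroke. We establish this at any $\tau>0$ in two settings.

**(a) Fixed interaction strengths, uniformly in $N$.** Let $\gamma(t)=\gamma_i+(\gamma_f-\gamma_i)\zeta(t/t_{\rm w})$, for a fixed shape with $\zeta(0)=0$ and $\zeta(1)=1$. Since $\mathcal A=O(\sqrt{t_{\rm w}})$, we have $|\phi|^2=1-2\,{\rm Re}\,\mathcal A[\gamma-\gamma_i]+O(t_{\rm w})$. Equation (5) then holds in the sharper form

$$
\frac{W_{i\to f}}{N}=g^{(2)}_i\left[\gamma_f-\gamma_i-(\gamma_f-\gamma_i)^2D_+\sqrt{\frac{t_{\rm w}}{\pi}}\right]+O\big(t_{\rm w}^{5/9}\big), \tag{6}
$$

where

$$
D_\pm=\int_0^1\!\!\int_0^1\zeta'(s)\,\zeta'(s')\,|s-s'|^{\pm1/2}\,ds\,ds'. \tag{7}
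$$

The bound on the remainder is independent of $N$, so Eq. (6) applies in the thermodynamic limit.

**(b) Strong interactions, at fixed $N$.** Let $\gamma(t)=t_{\rm w}^{-1/2}\kappa(t/t_{\rm w})$, for any fixed smooth $\kappa>0$. The first term of Eq. (5) is then itself of order $\sqrt{t_{\rm w}}$, and it gives the work to all orders in $\gamma^2t_{\rm w}$.

## 4. Derivation at fixed interaction strengths

We first show that dense clusters of atoms are rare, both initially and during the stroke. We then isolate one colliding pair and bound the influence of all other atoms on it. Integrability is not used in this section.

Constants $C$ and $C_n$ may depend on $\gamma_i$, $\gamma_f$, $\zeta$ and $\tau$, but never on $N$ or $t_{\rm w}$. We take $t_{\rm w}$ small, and write $1[\cdot]$ for an indicator function.

### 4.1 Clusters in the thermal state

Let $G^{(n)}(x)$, with $x=(x_1,\dots,x_n)$, be the normally ordered $n$-body density of the initial state. Let $N_I$ count the atoms in an arc $I$ of length $b\in[1,L]$. Let $M_n$ be the maximum of $\langle(N_I+n)^n\rangle$ over the thermal states of $N'\le N$ atoms on the same ring. We show that, for some constant $A_0$,

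$$
\langle\hat H\rangle\le CN,\qquad G^{(n)}(x)\le C_n,\qquad M_n\le2(3n)^n\ \text{ for } n\ge A_0b. \tag{8}
$$

The method is in the spirit of Ginibre's and Ruelle's correlation bounds [15].

Two elementary inequalities are needed. For a positive one-body operator $B$ and $\lambda>0$ with $\lambda\|B\|\le1/2$, the trace over symmetric states satisfies

$$
{\rm Tr}_{\rm sym}B^{\otimes n}\le\lambda^{-n}\det(1-\lambda B)^{-1}\le\lambda^{-n}e^{2\lambda{\rm Tr}B}. \tag{9}
$$

Also, in any bosonic state $\psi$ and for any length $\xi$,

$$
\langle\text{number of nearest-neighbour gaps shorter than }\xi\rangle\le2\xi\langle\hat G\rangle+2\xi^2\langle\hat K\rangle. \tag{10}
$$

To see this, fix all atoms except $a$. The positions of $a$ lying within $\xi$ to the right of another atom form disjoint intervals, each of length at most $\xi$ and starting at some atom $k$. On each interval, $\int|\psi|^2\le2\xi|\psi|^2_{x_a=x_k}+2\xi^2\int|\partial_a\psi|^2$. Summation gives Eq. (10).

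*Energy.* In the partition function $Z_{N'}$, keep only the permutations that fix the last atom. The discarded terms are positive. Treating that atom's interaction with the Peierls-Bogoliubov inequality gives

$$
Z_{N'}\ge\frac{1}{N'}Z_{N'-1}Z_1\,e^{-2\beta\gamma(N'-1)/L}.
$$

Since $Z_1\ge L/\sqrt{4\pi\beta}$, we have $Z_{N'-1}/Z_{N'}\le z\equiv\sqrt{4\pi\beta}\,e^{2\beta\gamma}$. Comparison with the ideal gas and Eq. (9) give $\ln Z_N(\beta/2)\le CN$. By convexity, $\langle\hat H\rangle\le(2/\beta)\ln[Z_N(\beta/2)/Z_N(\beta)]\le CN$.

*Removing $n$ atoms.* Let $f_x(y)$ be the symmetrized kernel of $e^{-\beta\hat H_n/2}$ for $n$ atoms. Write $\hat\Psi(x)=\prod_j\hat\Psi(x_j)$ and $\hat\Psi(f)=\int f(y)\hat\Psi(y)\,dy$.

By the Feynman-Kac formula, dropping the repulsion between these $n$ atoms and the rest can only increase a heat kernel. The nonnegative kernel of $\hat\Psi(x)e^{-\beta\hat H/2}$ is therefore bounded by that of $e^{-\beta\hat H/2}\hat\Psi(f_x)$. Taking Hilbert-Schmidt norms gives

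$$
G^{(n)}_{N'}(x)\le z^n\langle\hat\Psi(f_x)\hat\Psi^\dagger(f_x)\rangle_{N'-n}.
$$

Tile the ring with cells of length $b$, of which one may be shorter, and let $N_m$ be their occupations. Let $1_{\mathbf m}$ restrict each $y_j$ to cell $m_j$. For any state $\Phi$,

$$
\|\hat\Psi^\dagger(1_{\mathbf m}f)\Phi\|\le\|1_{\mathbf m}f\|\,\Big\|\prod_j(N_{m_j}+n)^{1/2}\Phi\Big\|.
$$

Hölder's inequality and translational invariance then give

$$
G^{(n)}_{N'}(x)\le z^nM_n\Big(\sum_{\mathbf m}\|1_{\mathbf m}f_x\|\Big)^2\le C^nM_n\|e^{U}f_x\|^2. \tag{11}
$$

Here $U(y)=\sum_jd(y_j)$, where $d$ is the distance to $I$. The last step is the Cauchy-Schwarz inequality.

*Closing the estimate.* We have $(N_I+n)^n\le(3n)^n+3^nN_I(N_I-1)\cdots(N_I-n+1)$. Integrating Eq. (11) over $I^n$ therefore gives

$$
M_n\le(3n)^n+C^n\,\Xi\,M_n,\qquad \Xi=\int_{I^n}\|e^Uf_x\|^2dx. \tag{12}
$$

The Cauchy-Schwarz inequality in the Feynman-Kac formula gives $f_x(y)^2\le k_+(x,y)k_-(x,y)$. Here $k_+$ and $k_-$ are the symmetrized kernels of $e^{-\beta(\hat H_n+U)/2}$ and $e^{-\beta(\hat K_n-U)/2}$. Hence

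$$
\Xi^2\le{\rm Tr}_{\rm sym}e^{-\beta(\hat H_n+U)}\ {\rm Tr}_{\rm sym}(Y^\dagger Y)^{\otimes n},\qquad Y=e^{2d}\,e^{\beta(\partial^2+d)/2}\,1_I.
$$

Along a Brownian path starting in $I$, the distance $d$ is at most the displacement. The kernel of $Y$ is thus bounded by $Ce^{-|x-y|}$, so $\|Y\|\le C$ and ${\rm Tr}\,Y^\dagger Y\le Cb$. The Golden-Thompson inequality gives ${\rm Tr}\,e^{-\beta(-\partial^2+d)/2}\le Cb$. For $n\ge b$, Eq. (9) now yields

$$
\Xi^2\le C^ne^{-\beta\mathcal E_n/2},
$$

where $\mathcal E_n$ is the ground-state energy of $\hat H_n+U$.

Finally, $\mathcal E_n/n\to\infty$ as $n/b\to\infty$. Indeed, suppose that $\mathcal E_n\le\lambda n$. On average, at least $n/2$ atoms then lie within $2\lambda$ of $I$, so at least $n/2-1-(b+4\lambda)/\xi$ gaps are shorter than $\xi$. For $\xi$ small enough, depending only on $\lambda$ and $\gamma$, Eq. (10) bounds this number by $n/4$. This bounds $n/b$.

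Thus $C^n\Xi\le1/2$ for $n\ge A_0b$, and Eq. (12) gives the third bound in Eq. (8). The second follows from the first inequality in Eq. (11) with $b=1$, because $M_n$ increases with $n$ and $f_x$ is bounded by the free heat kernel.

### 4.2 Clusters during the work stroke

We represent the thermal mixture by one vector-valued wave function $\psi(t)$. Its components are the evolved eigenstates, multiplied by the square roots of their thermal probabilities. Equation (3) gives $|d\langle\hat H\rangle/dt|\le|\dot\gamma/\gamma|\langle\hat H\rangle$. Hence, throughout the stroke,

$$
\langle\hat K\rangle\le CN,\qquad g^{(2)}(t)\le C. \tag{13}
$$

Set $\ell=t_{\rm w}^{1/8}$. Let $m_a$ be the number of atoms within $2\ell$ of atom $a$, including $a$ itself. We show that

$$
\big\langle m_1^2\,1[m_1>n]\big\rangle_t\le C\ell^n\qquad(1\le n\le14,\quad 0\le t\le t_{\rm w}). \tag{14}
$$

Put $\xi=16\ell$. Let $\mathcal S$ be the set of configurations with at most $n$ atoms in every half-open arc of length $\xi$. Let $d_{\mathcal S}(x)$ be the Euclidean distance of a configuration $x$ from $\mathcal S$.

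*The distance controls clusters.* Suppose that an arc of length $\xi/2$ holds $m>n$ atoms. To reach $\mathcal S$, one of them must move by at least $\xi/4$. If $m>8n$, at least $m/2$ of them must move by at least $\xi m/8n$. In either case their squared displacements sum to at least $\xi^2m^3/C$. Covering the ring by such arcs, evenly spaced by between $\xi/8$ and $\xi/4$, gives

$$
\sum_am_a^2\,1[m_a>n]\le C\,d_{\mathcal S}^2/\xi^2. \tag{15}
$$

*The distance is initially small.* Order the atoms, and extend the labels by $x_{j+N}=x_j+L$. The configuration $y_j=\max_{k\ge0}(x_{j-kn}+k\xi)$ is ordered and periodic, and satisfies $y_{j+n}\ge y_j+\xi$. It therefore lies in $\mathcal S$, so that

$$
d_{\mathcal S}^2\le\sum_{k\ge1}(k\xi)^2X_k,\qquad X_k=\#\{1\le j\le N:\ x_j-x_{j-kn}<k\xi\}.
$$

Only $kn<N$ contributes, since $\xi<1/2$. For $p\le kn$, counting the $p$-tuples to the left of each atom gives

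$$
\langle X_k\rangle_0\le \frac{C_pL(k\xi)^p}{\binom{kn}{p}}\le C_pN\xi^p.
$$

We use $p=n$ for $k\le6$, and $p=n+6$ for $7\le k\le\xi^{-2}$. These terms contribute at most $CN\xi^{n+2}$.

For $k>\xi^{-2}$, we have $X_k\le\sum_IN_I1[N_I\ge k]$, summed over at most $L$ arcs of length $2k\xi$. Markov's inequality and the third bound in Eq. (8), at order $\lfloor k/6\rfloor$, give $\langle X_k\rangle_0\le CNk\,2^{-k/6}$. Altogether, $\langle d_{\mathcal S}^2\rangle_0\le CN\xi^{n+2}$.

*The distance grows slowly.* Since $|\nabla d_{\mathcal S}|\le1$, the continuity equation gives $|d\langle d_{\mathcal S}^2\rangle/dt|\le4\langle d_{\mathcal S}^2\rangle^{1/2}\langle\hat K\rangle^{1/2}$. Therefore

$$
\langle d_{\mathcal S}^2\rangle_t\le CN(\xi^{n+2}+t_{\rm w}^2).
$$

Together with Eq. (15), Bose symmetry and $t_{\rm w}^2=\ell^{16}$, this proves Eq. (14).

### 4.3 Isolating a colliding pair

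Define a smooth count of the neighbours of atom $a$ by

$$
\nu_a=\sum_kw(x_a-x_k),\qquad w(x)=\sum_{j\in\mathbb Z}{\rm sech}\frac{x+jL}{\ell}.
$$

We have $w\le2$, $|w'|\le w/\ell$, $|w''|\le w/\ell^2$ and $m_a\le C\nu_a$. An arc of length $2\ell$ contains at most $n$ atoms with $m_a\le n$. So, for every $x$,

$$
\sum_{a:\,m_a\le n}w(x-x_a)\le C_0n. \tag{16}
$$

Call an atom crowded if $m_a>14$, and set $\nu_*=14C_0+3$. If $\nu_a>\nu_*-2$, then crowded atoms contribute at least 1 to $\nu_a$. By Eq. (16), the number of uncrowded atoms with this property is at most $14C_0$ times the number of crowded atoms. Equation (14) therefore gives

$$
\big\langle m_1^2\,1[\nu_1>\nu_*-2]\big\rangle_t\le C\ell^{14}. \tag{17}
$$

Let $0\le\chi\le1$ be smooth, equal to 1 on $[-\frac12,\frac12]$ and zero outside $[-1,1]$. With $r=x_1-x_2$, define

$$
u=\sqrt{N-1}\,\Theta\psi,\qquad\Theta=\chi(r/\ell)\,\chi(\nu_1/2\nu_*).
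$$

We will use the one-dimensional inequality

$$
|\psi|^2_{x_k=y}\le\int_y^{y+\ell}\big(|\psi|^2/\ell+2|\psi||\partial_k\psi|\big)\,dx_k. \tag{18}
$$

*The cutoff barely changes $g^{(2)}$.* The difference $g^{(2)}(t)-\|u|_{r=0}\|^2$ lies between 0 and $\sum_{k\ne1}\langle\delta(x_k-x_1)1[\nu_1>\nu_*]\rangle$. Apply Eq. (18), noting that moving one atom changes $\nu_1$ by at most 2. By Eq. (17), the first term is $O(\ell^{13})$.

After symmetrization, the second term is at most $(2/N)\langle\hat K\rangle^{1/2}\langle\sum_kb_k^2\rangle^{1/2}$. Here $b_k$ counts the atoms $a$ within $\ell$ of atom $k$ that have $\nu_a>\nu_*-2$. Since $\sum_kb_k^2\le\sum_am_a^21[\nu_a>\nu_*-2]$, we obtain

$$
g^{(2)}(t)=\|u|_{r=0}\|^2+O(\ell^7). \tag{19}
$$

*Bounds near the pair.* On the set $\Omega=\{|r|\le\ell,\ \nu_1\le2\nu_*+2\}$ we have $m_1\le C$. By symmetry, the factor $(N-1)1[|r|\le\ell]$ in the following integrals just counts neighbours of atom 1. Equations (13), (14) and (16) therefore give

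$$
\begin{gathered}
(N-1)\int_\Omega|\psi|^2\le C\ell,\qquad(N-1)\int_\Omega1[m_1>2]\,|\psi|^2\le C\ell^2,\\
(N-1)\int_\Omega\sum_kw(x_1-x_k)|\partial_k\psi|^2\le C\langle\hat K\rangle/N\le C.
\end{gathered} \tag{20}
$$

For the last bound, one averages over the label of atom 1 and then applies Eq. (16) at $x=x_k$.

*Equation of motion.* With $R=(x_1+x_2)/2$, the Schrödinger equation becomes

$$
i\partial_tu=\big[-2\partial_r^2+2\gamma\delta(r)+\hat H'(t)\big]u+S_1+S_2. \tag{21}
$$

The operator $\hat H'=-\frac12\partial_R^2+\hat H_{N-2}(t)$ acts only on $y=(R,x_3,\dots,x_N)$. Because of the cutoff, $r$ may be taken to range over the whole line. The sources are

$$
S_1=\sqrt{N-1}\,\big(2\nabla\Theta\cdot\nabla\psi+\psi\nabla^2\Theta\big),\qquad S_2=2\gamma\sum_{k\ge3}\big[\delta(x_1-x_k)+\delta(x_2-x_k)\big]u.
$$

We have $|\partial_k\Theta|\le Cw(x_1-x_k)/\ell$ and $|\nabla^2\Theta|\le C/\ell^2$. Equation (20) then gives

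$$
\|S_1\|\le C\ell^{-3/2},\qquad\|\partial_ru\|\le C\ell^{-1/2}. \tag{22}
$$

At fixed $y$, the source $S_2$ is a sum of at most $C$ point masses in $r$. Its Fourier transform in $r$ therefore satisfies, at every momentum $p$,

$$
\|\tilde S_2(p)\|^2_{L^2(dy)}\le C\sum_{k\ge3}\int\big[\delta(x_1-x_k)+\delta(x_2-x_k)\big]|u|^2\le C\ell. \tag{23}
$$

For the last step, apply Eq. (18) in $x_k$. The resulting configurations lie in $\Omega$ and have $m_1>2$. Both terms are then $O(\ell)$, by Eq. (20) and the Cauchy-Schwarz inequality.

### 4.4 Dynamics of the pair amplitude

Let $v$ be $u$ in the interaction picture of $\hat H'(t)$, and let $q(t)=v|_{r=0}$. This transformation is unitary in $y$ and does not involve $r$, so it preserves Eqs. (19), (22) and (23). In momentum space,

$$
i\partial_t\tilde v=2p^2\tilde v+2\gamma q+\tilde S_1+\tilde S_2,\qquad q=\int\frac{dp}{2\pi}\,\tilde v.
$$

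Write $\|\cdot\|_{\rm rms}$ for the root-mean-square norm over $0\le t\le t_{\rm w}$. We need the standard 1D smoothing estimate [16],

$$
\Big\|\int e^{-2ip^2t}f(p)\,dp\Big\|_{\rm rms}^2\le\frac{C}{t_{\rm w}}\int\frac{\|f(p)\|^2}{|p|+t_{\rm w}^{-1/2}}\,dp. \tag{24}
$$

For $|p|<t_{\rm w}^{-1/2}$, this is the Cauchy-Schwarz inequality. For larger $|p|$, it is Plancherel's theorem in the variable $2p^2$.

We solve for $\tilde v$ by Duhamel's formula and integrate over $|p|<\Lambda=t_{\rm w}^{-2}$. This gives

$$
q=q_{\rm free}-\mathcal A[\gamma q]+\mathcal R,\qquad q_{\rm free}(t)=\int_{|p|<\Lambda}\frac{dp}{2\pi}\,e^{-2ip^2t}\,\tilde v(p,0). \tag{25}
$$

The remainder $\mathcal R$ has four parts:

1. The omitted momenta contribute at most $C\Lambda^{-1/2}\|\partial_ru\|\le Ct_{\rm w}^{15/16}$.
2. The truncated kernel differs from that of $\mathcal A$ by at most $C\min\{t^{-1/2},(\Lambda t)^{-1}\}$. This contributes $O(t_{\rm w})$.
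3. By Eq. (24) and Minkowski's inequality, $S_1$ contributes at most $Ct_{\rm w}^{3/4}\ell^{-3/2}=Ct_{\rm w}^{9/16}$ in rms norm.
4. In the same way, $S_2$ contributes at most $C(t_{\rm w}\ell\,|\ln t_{\rm w}|)^{1/2}=Ct_{\rm w}^{9/16}|\ln t_{\rm w}|^{1/2}$.

As $5/9<9/16$, we have $\|\mathcal R\|_{\rm rms}\le Ct_{\rm w}^{5/9}$. The Cauchy-Schwarz inequality also gives $\|q_{\rm free}(t)-q(0)\|\le Ct_{\rm w}^{1/4}\|\partial_ru(0)\|$. Hence $\|q-q(0)\|_{\rm rms}\le Ct_{\rm w}^{3/16}$.

Now repeat the construction for the undriven gas, $\gamma\equiv\gamma_i$, and call its amplitude $q^0$. It has the same $q_{\rm free}$ and obeys the same bounds. Moreover, $\|q^0(t)\|=\|q(0)\|$ exactly, because the thermal state is stationary. Subtracting the two versions of Eq. (25) gives, in rms norm,

$$
q-q^0=-\mathcal A[\gamma-\gamma_i]\,q(0)+O(t_{\rm w}^{5/9}).
$$

We insert this into $\|q\|^2=\|q^0\|^2+2\,{\rm Re}\langle q^0,q-q^0\rangle+\|q-q^0\|^2$ and use Eq. (19). The result is

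$$
\frac1{t_{\rm w}}\int_0^{t_{\rm w}}\Big|g^{(2)}(t)-g^{(2)}_i\big(1-2\,{\rm Re}\,\mathcal A[\gamma-\gamma_i]\big)\Big|\,dt\le Ct_{\rm w}^{5/9}. \tag{26}
$$

Finally, $|\dot\gamma|\le C/t_{\rm w}$, and

$$
2\,{\rm Re}\,\mathcal A[\gamma-\gamma_i]=\frac{2}{\sqrt\pi}\int_0^t\dot\gamma(t')\sqrt{t-t'}\,dt'.
$$

Substitution into Eq. (3) proves Eq. (6).

## 5. Derivation for a strongly interacting working fluid

We now fix $N$ and set $\gamma=t_{\rm w}^{-1/2}\kappa(s)$, where $s=t/t_{\rm w}$. We hold $\kappa$ constant for $s>1$. Define $\Gamma\psi=\sqrt{N(N-1)}\,\psi|_{x_1=x_2}$, so that $\hat G=\Gamma^\dagger\Gamma$.

### 5.1 Bethe eigenstates

The Bethe states form a complete orthogonal basis [1,17]. For $x_1<\dots<x_N$, they are proportional to

$$
\prod_{j>l}\Big[1+\frac{\partial_j-\partial_l}{\gamma}\Big]\det\big(e^{ik_ax_b}\big),\qquad k_jL+2\sum_l\arctan\frac{k_j-k_l}{\gamma}=2\pi I_j.
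$$

Their energies are $E=\sum_jk_j^2$.

As $\gamma\to\infty$, we have $k_j\to2\pi I_j/L$, so each normalized state converges in $C^1$ on this sector. At contact, $\gamma\psi=(\partial_{j+1}-\partial_j)\psi$. Hence $\gamma\Gamma\psi$ converges in norm.

Differentiating the Bethe equations gives $(L+\mathcal K)\,dk/d\gamma=\mathcal Kk/\gamma$. Here $\mathcal K$ is the graph Laplacian with weights $2\gamma/[\gamma^2+(k_j-k_l)^2]$, so $0\le\mathcal K\le2N/\gamma$. By the Hellmann-Feynman theorem,

$$
0\le\gamma^2\|\Gamma\psi\|^2=\gamma^2\frac{dE}{d\gamma}=2\gamma\,k\cdot\mathcal K(L+\mathcal K)^{-1}k\le4E. \tag{27}
$$

As $\gamma\to\infty$, this quantity tends to $4[E-(\sum_jk_j)^2/N]$. Since $E$ increases with $\gamma$, dominated convergence applies to the thermal sums. It gives

$$
\gamma^2g^{(2)}\to4\varepsilon, \tag{28}
$$

where $\varepsilon$ is the thermal energy per atom of the Tonks-Girardeau gas, excluding centre-of-mass motion.

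### 5.2 Dynamics of the pair amplitude

Start from one eigenstate, and put $q(t)=e^{iEt}\Gamma\psi(t)$. The function $e^{iEt}\psi(t)-\psi(0)$ evolves under $\hat K-E$, with source $\Gamma^\dagger[\gamma q-\gamma_iq(0)]$. In the scaled time $s$, we therefore have the exact equation

$$
q=q(0)-\mathcal M[\kappa q-\kappa(0)q(0)]. \tag{29}
$$

Here $\mathcal M$ is the convolution with Laplace symbol

$$
\tilde{\mathcal M}(p)=t_{\rm w}^{-1/2}\,\Gamma\big(\hat K-E-ip/t_{\rm w}\big)^{-1}\Gamma^\dagger.
$$

*The symbol is uniformly bounded.* Let $\sigma={\rm Re}\,p\ge1$. Splitting the resolvent into two square roots gives

$$
\|\tilde{\mathcal M}(p)\|\le\frac{N^2}{L\sqrt{t_{\rm w}}}\sup\sum_k\frac1{|2k^2-c-i\sigma/t_{\rm w}|}\le\frac{C_N}{\sqrt\sigma}.
$$

The relative momentum $k$ runs over a lattice of spacing $2\pi/L$, and the supremum is over real $c$ and lattice offsets. The last step compares the sum, whose summand has at most two maxima, with an integral. It uses $\sup_c\int dk/|2k^2-c-i|<\infty$.

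*The symbol converges strongly.* It suffices to act on plane waves. The operator $\Gamma^\dagger$ produces one term for each pair of atoms. The term for the pair $(1,2)$ multiplies the plane wave by

$$
\frac{2}{L\sqrt{t_{\rm w}}}\sum_k\frac1{2k^2+O(1)-ip/t_{\rm w}}\ \longrightarrow\ \frac{e^{i\pi/4}}{\sqrt{2p}},
$$

which is the symbol of $\mathcal A$.

For any other pair, different values of $k$ remain orthogonal after setting $x_1=x_2$, because they give different momenta to a third atom. The squared norm of such a term is at most

$$
C_Nt_{\rm w}^{-1}\sum_k|2k^2+O(1)-ip/t_{\rm w}|^{-2}=O(\sqrt{t_{\rm w}}).
$$

Now choose $\sigma$ such that $C_N\sigma^{-1/2}\max\kappa\le1/2$. The Neumann series for Eq. (29) then converges in $L^2(e^{-2\sigma s}ds)$, uniformly in $t_{\rm w}$ and $E$. We may therefore take the limit term by term. By Section 5.1, $t_{\rm w}^{-1/2}q(0)$ has a limit $q_*$. It follows that $t_{\rm w}^{-1/2}q\to\phi\,q_*$ in $L^2(0,1)$.

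The work done on this eigenstate is $\sqrt{t_{\rm w}}\int_0^1\kappa'\,\|t_{\rm w}^{-1/2}q\|^2ds$. By the Neumann series and Eq. (27), the integral is bounded by a constant times $E$. The thermal sum may thus be exchanged with the limit. This proves Eq. (5) in setting (b).

## 6. Performance of the finite-time Otto engine

### 6.1 Optimal ramp shapes

The functionals $D_\pm$ are Riesz energies, whose extremal measures are classical [18]. The identity we need is

$$
\int_0^1\frac{|s-s'|^\alpha\,ds'}{[s'(1-s')]^{(1+\alpha)/2}}=\frac{\pi}{\cos(\pi\alpha/2)}\qquad(0<s<1,\ |\alpha|<1). \tag{30}
$$

To check it for $\alpha>0$, differentiate in $s$ and substitute $s'/(1-s')=e^{2y}s/(1-s)$. The integrand becomes odd in $y$, so the derivative vanishes. The value at $s=0$ is a beta integral, and analytic continuation covers $\alpha<0$.

Write $\zeta'=\mu_\pm+f$, where

$$
\mu_+(s)=\frac{[s(1-s)]^{-3/4}}{B(\frac14,\frac14)},\qquad\mu_-(s)=\frac{[s(1-s)]^{-1/4}}{B(\frac34,\frac34)}. \tag{31}
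$$

Since $\int f=0$, Eq. (30) removes the cross terms in $D_\pm$. We also have

$$
|s|^{1/2}=\frac1{\sqrt{2\pi}}\int_0^\infty\frac{1-\cos\omega s}{\omega^{3/2}}\,d\omega,\qquad|s|^{-1/2}=\sqrt{\frac2\pi}\int_0^\infty\frac{\cos\omega s}{\omega^{1/2}}\,d\omega.
$$

The term quadratic in $f$ is therefore nonpositive in $D_+$ and nonnegative in $D_-$. For every shape, monotonic or not,

$$
D_+\le\frac{\sqrt2\,\pi}{B(\frac14,\frac14)}\simeq0.599,\qquad D_-\ge\frac{\sqrt2\,\pi}{B(\frac34,\frac34)}\simeq2.622. \tag{32}
$$

Both bounds are sharp, since they are approached by smoothing the ends of $\mu_\pm$.

A linear ramp has $D_+=8/15$ and $D_-=8/3$. Protocols consisting of an initial and a final jump, which are optimal in the usual fast-driving expansion [19], reach only $D_+=1/2$ here.

### 6.2 Work, efficiency and power at fixed interaction strengths

Use the same shape for both strokes, and put $\theta=\Delta\gamma\,D_+\sqrt{t_{\rm w}/\pi}$. Equation (6) gives the finite-time extension of Eq. (2),

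$$
\boxed{\ -\frac WN=\Delta\gamma\Big[g^{(2)}_h-g^{(2)}_c+\theta\big(g^{(2)}_h+g^{(2)}_c\big)\Big]+O\big(t_{\rm w}^{5/9}\big).\ } \tag{33}
$$

The new term contains the sum of the two correlations. It therefore survives when they are equal, where the sudden-quench work vanishes.

The heat intake is $Q_1=Q_1^{\rm S}+N\Delta\gamma\,\theta g^{(2)}_c+O(Nt_{\rm w}^{5/9})$. Wherever the sudden cycle is an engine, it follows that

$$
\eta-\eta^{\rm S}=\frac{N\Delta\gamma\,\theta}{Q_1^{\rm S}}\Big[g^{(2)}_h+(1-\eta^{\rm S})g^{(2)}_c\Big]+O\big(t_{\rm w}^{5/9}\big), \tag{34}
$$

$$
\frac{P}{P^{\rm S}}=1+\theta\,\frac{g^{(2)}_h+g^{(2)}_c}{g^{(2)}_h-g^{(2)}_c}+O\big(t_{\rm w}^{5/9}\big). \tag{35}
$$

Every monotonic ramp has $\theta>0$. The gain in work grows as $\sqrt{t_{\rm w}}$, whereas the cycle time grows only linearly. *A sufficiently short monotonic ramp therefore exceeds the sudden quench in work, efficiency and power simultaneously.* At this order, all three gains are maximized by the ramp with $\dot\gamma\propto[t(t_{\rm w}-t)]^{-3/4}$.

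### 6.3 Quasistatic work from fast strokes at strong interactions

We finally evaluate Eq. (5) in setting (b) for large $\kappa$. This describes the window $\gamma^{-2}\ll t_{\rm w}\ll1$, with $t_{\rm w}\to0$ taken first. Write $a=1/\kappa=\lambda\bar a(s)$, with $\bar a>0$ fixed and $\lambda\to0$. The function $\zeta$ now denotes the shape of the ramp in $1/\gamma$.

In terms of $y=\kappa\phi/\kappa(0)-1$, Eq. (4) reads

$$
(a+\mathcal A)y=-[a-a(0)].
$$

Since $\mathcal A^2f=\frac i2\int_0^sf$, the function $y_0=2i\mathcal A[a']$ satisfies $y-y_0=-(a+\mathcal A)^{-1}ay_0$.

The symbol of $\mathcal A$ has nonnegative real part, so $\|(a+\mathcal A)^{-1}\|\le1/\min a$ on $L^2(0,1)$. The operators $(a+\mathcal A)^{-1}a$ are thus uniformly bounded. On the dense set of functions $\bar a^{-1}\mathcal Af$, they give $\lambda[f-(a+\mathcal A)^{-1}af]\to0$. They therefore tend to zero strongly, and $y=y_0+o(\lambda)$.

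We insert this into $\int\kappa'|\phi|^2ds=-\kappa(0)^2\int a'|1+y|^2ds$ and use Eq. (28). With $\Delta a=1/\gamma_c-1/\gamma_h$, the two strokes together give

$$
-\frac WN=4(\varepsilon_h-\varepsilon_c)\,\Delta a-4(\varepsilon_h+\varepsilon_c)\frac{(\Delta a)^2}{\sqrt{\pi t_{\rm w}}}\,\big[D_-+o(1)\big]. \tag{36}
$$

By Eq. (27), the first term is the work obtained when every eigenstate is followed adiabatically. The second is the frictional loss, which is smallest for the shape $\zeta'=\mu_-$.

Quasistatic work is thus reached by strokes much shorter than the Fermi time. In the Tonks-Girardeau regime, the suddenness criterion $t_{\rm w}\ll1$ used in Ref. [3] must accordingly be supplemented by $\gamma^2t_{\rm w}\ll1$.

For comparison, let $x=\gamma_h/\gamma_c$ and suppose that $\varepsilon_h>\varepsilon_c$. To leading order, Eqs. (2) and (28) give

$$
-\frac{W^{\rm S}}N=\frac{4(x-1)(\varepsilon_h-x^2\varepsilon_c)}{\gamma_c\,x^2}\le\frac{(\varepsilon_h-\varepsilon_c)^2}{2\gamma_c\varepsilon_c}. \tag{37}
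$$

The sudden cycle is an engine only for $x<\sqrt{\varepsilon_h/\varepsilon_c}$. The cycle of Eq. (36) is an engine for every $x>1$, including ratios for which $g^{(2)}_h<g^{(2)}_c$. At the same $\gamma_c$ and temperatures, its limiting work exceeds that of the best sudden cycle by a factor of at least

$$
\frac{8\,(1-1/x)\,\varepsilon_c}{\varepsilon_h-\varepsilon_c}. \tag{38}
$$

The same factor applies to efficiency and power, because $Q_1$ and the cycle time have the same limits for both protocols.

As an estimate of its size, take the large-$N$, low-temperature form $\varepsilon\simeq\pi^2/3+\tau^2/12$. For $\tau_c=1$, $\tau_h=2$ and $x=2$, the factor is about 50.

## 7. Conclusions

We have extended the relation between work and atom-atom correlations from instantaneous strokes to fast strokes of finite duration. The work still requires only the two equilibrium values of $g^{(2)}$, and all dependence on the ramp enters through one scalar integral equation.

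At fixed couplings the result is uniform in the atom number, and it shows that the sudden quench never maximizes the power of this engine. At strong coupling, fast strokes recover the quasistatic work and remove the requirement $g^{(2)}_h>g^{(2)}_c$.

The results are asymptotic, and they assume a uniform, strictly 1D gas with complete thermalization. We have not evaluated the constant in the remainder of Eq. (6), and we do not expect the exponent $5/9$ to be optimal. The optimal ramps are optimal among shapes held fixed as the limits are taken. Making the strong-coupling result uniform in $N$, and treating trapped gases, remain open.
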